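\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Creating clique factors in Waiter-Client games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Let $n$ be a large multiple of $k$. Clemens et al.\ asked how many rounds Waiter needs to force a $K_k$-factor in the unbiased Waiter-Client game on $K_n$. Dvo\v{r}\'ak showed that the answer lies between $2^{k/3-o(k)}n$ and $2^kn/k+O_k(1)$, and expected the upper bound to be of the right magnitude. We prove that the answer is $(1+o(1))\frac{k2^{k/2}}{2\ee}\,n$, where the error term tends to zero as $k$ grows. We also obtain the corresponding asymptotic formula for every fixed bias.
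\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Waiter-Client game with bias $q$ is played by two players on the edges of the complete graph $K_n$. A round consists of Waiter selecting $q+1$ uncolored edges and Client coloring one of them red; the other $q$ edges turn blue. Waiter's aim is a red graph with a prescribed property, and Client tries to prevent, or at least to delay, its appearance. For $q=1$ the game is called unbiased. These games go back to Beck~\cite{beck2002}, and the monographs~\cite{beck2008,hkss} describe their place among positional games.

When Waiter is known to win, one asks how long it takes her. For many sparse spanning graphs she hardly wastes a round. Clemens, Gupta, Hamann, Haupt, Mikala\v{c}ki and Mogge~\cite{fast} proved this for perfect matchings, Hamilton cycles and spanning trees of small maximum degree. Adamski, Antoniuk, Bednarska-Bzd\k{e}ga, Clemens, Hamann and Mogge~\cite{trees} showed that in the unbiased game $n+O(\sqrt n)$ rounds suffice for any given spanning tree of maximum degree below $(1/3-\eps)n$.

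Clique factors behave differently. A $K_k$-factor is a family of vertex-disjoint copies of $K_k$ covering all vertices. For $n$ divisible by $k$, let $\tau_q(n,k)$ be the least number of rounds within which Waiter can force a red $K_k$-factor in the game with bias $q$. It was shown in~\cite{fast} that $\frac{13}{12}n\le\tau_1(n,3)\le\frac76n+o(n)$, and Dvo\v{r}\'ak~\cite{triangle} proved that the upper bound is tight. The case of larger cliques was raised in~\cite{fast}.

\begin{question}\label{q:main}
How does $\tau_1(n,k)$ depend on $k$, when $n$ is large in terms of $k$?
\end{question}

The best bounds so far are due to Dvo\v{r}\'ak~\cite{factor}, who proved that
\begin{equation}\label{eq:old}
2^{k/3-o(k)}n\le\tau_1(n,k)\le\frac{2^k}{k}\,n+O_k(1).
\end{equation}
He suspected that the upper bound is roughly correct, and proposed a lower bound of $2^{k/2-o(k)}n$ as a first step towards it. We answer Question~\ref{q:main} asymptotically, by showing that
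\[
\tau_1(n,k)=(1+o(1))\,\frac{k2^{k/2}}{2\ee}\,n .
\]
In particular, neither exponent in~\eqref{eq:old} is the true one. Our proofs work for every fixed bias, and we state the two bounds separately.

\begin{theorem}\label{thm:waiter}
For every $q\in\mathbb N$ and $\eps>0$ there is $k_0$ with the following property. If $k\ge k_0$ and $n$ is a sufficiently large multiple of $k$, then
\[
\tau_q(n,k)\le(1+\eps)\,\frac k\ee\,(q+1)^{k/2-1}\,n .
\]
\end{theorem}

\begin{theorem}\label{thm:client}
For every $q\in\mathbb N$ and $\eps>0$ there is $k_0$ with the following property. If $k\ge k_0$ and $n$ is a sufficiently large multiple of $k$, then
\[
\tau_q(n,k)\ge(1-\eps)\,\frac k\ee\,(q+1)^{k/2-1}\,n .
\]
\end{theorem}

The constant is not the one which random graphs suggest at first sight. By a first moment calculation, $G(N,1/2)$ is unlikely to have a $K_k$-factor unless $N\ge(1-o(1))k2^{k/2}$. Cutting $K_n$ into blocks of this size and playing every block to the end takes about $k2^{k/2}n/4$ rounds. The optimum is smaller by a factor of $2/\ee$.

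The proof of Theorem~\ref{thm:waiter} has a feature in common with the shrinking operations of~\cite{trees}. There Waiter grows several trees side by side and offers edges which extend two different ones, so Client decides where progress is made but not how much. Here she plays on many small boards at once, always offering corresponding edges of boards which are in the same position. Client's choices then become irrelevant, and Waiter reproduces exactly the statistics of any adaptive exploration of a random graph. Balanced offers have been used to imitate randomness before, notably in Spencer's antirandomization~\cite{spencer}. Recently Nenadov~\cite{nenadov} used elements of similar influence to show that Waiter can force any increasing property with threshold $p_c$ if $q+1\le1/(128p_c)$. In our problem such a constant enters the base of the exponential, so that theorem does not improve~\eqref{eq:old}.

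Theorem~\ref{thm:client} takes most of the work. As in the negative result of~\cite{trees}, Client uses a randomized strategy. Here he chooses uniformly, as in~\cite{factor}, from where we also take the ideas of discarding vertices of large degree and of naming a vertex as the $d$-th neighbor of another one. The difficulty is that Waiter may assemble a clique from many pieces and decide late which pieces belong together. The main new ingredient, Theorem~\ref{thm:family}, limits what she can gain in this way.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains notation and tools. We prove Theorem~\ref{thm:waiter} in Section~\ref{sec:forcing}. In Section~\ref{sec:seeds} we count the almost complete red cliques that Waiter can obtain against a random Client, and in Section~\ref{sec:avoiding} we deduce Theorem~\ref{thm:client}. Section~\ref{sec:concluding} gives a consequence for random graphs and some open problems.

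\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The bias $q$ is fixed throughout, and $b:=q+1$ is the number of edges offered in a round. We write $[n]=\{1,\dots,n\}$ and $V=V(K_n)=[n]$. For a graph $G$, the symbols $e(G)$, $\Delta(G)$, $N_G(v)$ and $G[X]$ stand for the number of edges, the maximum degree, the neighborhood of $v$ and the subgraph induced by $X$. The distance between two edges is the least distance between an end of one and an end of the other. A set of vertices is \emph{free} if it spans no colored edge.

Logarithms are natural. From now on $o(\cdot)$ refers to $k\to\infty$, with $q$ and $\eps$ fixed. It is uniform in all other parameters and in Waiter's strategy, provided $n$ is large in terms of $k$.

\subsection{Probabilistic tools}
We use Janson's inequality in the following form.

\begin{lemma}[see Theorem 2.14 in~\cite{jlr}]\label{lem:janson}
Let $\mu$ be the expected number of copies of $K_k$ in $G(N,p)$. Let $\bar\Delta$ be the expected number of ordered pairs of copies, not necessarily distinct, which share an edge. Then $G(N,p)$ is $K_k$-free with probability at most $\exp(-\mu^2/(2\bar\Delta))$.
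\end{lemma}

Client \emph{plays randomly} if in each round he picks the red edge uniformly from the offer, independently of the past. A \emph{betting rule} is a deterministic rule which in each round looks at the history and at the current offer, and bets on some (possibly none) of the offered edges before Client chooses. The rule \emph{wins $g$ bets} if in total it bets on at least $g$ edges, and every edge it bets on becomes red.

\begin{lemma}\label{lem:bets}
Fix Waiter's strategy and a betting rule, and let Client play randomly. Let $g_t$ be the number of edges bet on in the first $t$ rounds. Put $w_t=b^{g_t}$ if all these edges are red, and $w_t=0$ otherwise. Then $(w_t)$ is a supermartingale, and the rule wins $g$ bets with probability at most $b^{-g}$.
\end{lemma}

\begin{proof}
A round without bets leaves $w_t$ unchanged. A round with one bet multiplies it by $b$ with probability $1/b$, and by $0$ otherwise. A round with two or more bets multiplies it by $0$. As $w_0=1$, the last assertion follows from Markov's inequality.
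\end{proof}

\subsection{Positional games tools}
To cover the last few vertices we need some linear bound on $\tau_q(n,k)$. The next lemma is the biased version of the upper bound in~\eqref{eq:old}, and its proof follows~\cite{fast,factor}.

\begin{lemma}\label{lem:linear}
For every $k\ge2$ there are $C$ and $n_1$ such that $\tau_q(n,k)\le Cn$ for all multiples $n\ge n_1$ of $k$.
\end{lemma}

\begin{proof}
Put $f(j)=1+b+\dots+b^{j-1}$. Given a vertex $x$ in a free set of size $f(j)$, Waiter can force within $f(j)$ rounds a red $K_j$ which contains $x$ and meets all edges offered in these rounds. Indeed, she offers the $bf(j-1)$ edges from $x$ to the rest of the set and continues inductively among the $f(j-1)$ red neighbors of $x$.

Waiter first forces a red clique $Z$ of order $kb^{k+1}$ inside a set $W$ of size $f(kb^{k+1})$. Then $V\setminus Z$ is free. As long as it has at least $f(k)$ uncovered vertices, she forces a red $K_k$ among them, taking $x\in W$ whenever possible. The set of uncovered vertices outside $Z$ stays free. If $n$ is large, then all of $W\setminus Z$ gets covered, so the fewer than $f(k)$ remaining vertices outside $Z$ have no colored edges to $Z$. Waiter takes these vertices one by one, and in $k-1$ rounds joins each of them in red to $k-1$ uncovered vertices of $Z$, which gives a red $K_k$. What is left of $Z$ is a red clique of order divisible by $k$.
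\end{proof}

Playing on two disjoint vertex sets shows that $\tau_q(n+n',k)\le\tau_q(n,k)+\tau_q(n',k)$. By Lemma~\ref{lem:linear} and Fekete's lemma, the limit
\[
c_q(k):=\lim_{n\to\infty,\ k\mid n}\tau_q(n,k)/n
\]
exists and is finite.

\section{Forcing clique factors}\label{sec:forcing}

\subsection{Playing on parallel boards}
An \emph{$(m,Q)$-procedure} is a deterministic algorithm which explores an unknown graph on $[m]$. It asks adaptively about at most $Q$ distinct pairs whether they are edges. Then it outputs vertex-disjoint copies of $K_k$, all of whose edges it has asked about. Its \emph{yield} is the expected number of vertices covered by the output when the graph is $G(m,1/b)$.

\begin{lemma}\label{lem:parallel}
Suppose that some $(m,Q)$-procedure has yield $z$. Then on a free set of $mb^Q$ vertices Waiter can force, within $Qb^{Q-1}$ rounds, vertex-disjoint red copies of $K_k$ which cover exactly $zb^Q$ vertices.
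\end{lemma}

\begin{proof}
Waiter splits the set into $b^Q$ boards, identifies each with $[m]$, and runs the procedure on all of them. She reads red as a positive answer and blue as a negative one. For $j=0,1,\dots,Q$ she ensures the following: every possible sequence of the first $j$ answers, of which $i$ are negative, occurs on exactly $q^ib^{Q-j}$ boards.

This holds for $j=0$. Consider a sequence of $j$ answers after which the procedure asks about a further pair $xy$. Then $j<Q$, so the boards with this sequence can be split into groups of size $b$. For each group Waiter offers its $b$ copies of $xy$. Whatever Client does, one board of the group gets a positive answer and $q$ boards get a negative one, as required.

Since $q^ib^{Q-j}=b^Q(1-1/b)^i(1/b)^{j-i}$, the proportion of boards on which a given run occurs equals the probability of this run in $G(m,1/b)$. So the outputs cover $zb^Q$ vertices. At most $Qb^Q$ edges have been offered, $b$ in each round.
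\end{proof}

\begin{lemma}\label{lem:transfer}
If some $(m,Q)$-procedure has yield $z>0$, then $c_q(k)\le Q/(bz)$.
\end{lemma}

\begin{proof}
Fix $j\in\mathbb N$ and take $C,n_1$ from Lemma~\ref{lem:linear}. In this proof $O(1)$ denotes a quantity bounded independently of $n$. Waiter sets aside a reserve of $(jm+1)(n_1+k)$ vertices and plays in two stages.

\smallskip
\noindent\textbf{Stage I.}
This stage has $j$ phases. In each phase Waiter picks a maximal collection of disjoint free sets, each consisting of $mb^Q$ uncovered vertices outside the reserve, and applies Lemma~\ref{lem:parallel} to all of them.

A phase adds fewer than $m$ colored edges at any vertex, so the colored graph always has maximum degree at most $jm$. Hence every maximal collection misses only $O(1)$ uncovered vertices, and at most $(1-z/m)^jn+O(1)$ vertices are uncovered at the end. Waiter spends at most $Q/(bz)$ rounds per covered vertex.

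\smallskip
\noindent\textbf{Stage II.}
Waiter partitions the uncovered vertices outside the reserve into $jm+1$ free sets, some possibly empty. She adds between $n_1$ and $n_1+k$ reserve vertices to each of the first $jm$ sets, making its size divisible by $k$, and adds the rest of the reserve to the last set. Now all the sets are free, and their sizes are multiples of $k$ which are at least $n_1$. She applies Lemma~\ref{lem:linear} to each of them.

\smallskip
This shows that $c_q(k)\le Q/(bz)+C(1-z/m)^j$, and we let $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:waiter}}
Put $N=\lceil(1+\eps/2)\frac k\ee b^{k/2}\rceil$. We use the property on which Bollob\'as~\cite{bollobas} based his coloring of the random graph.

\begin{claim}\label{claim:everyset}
With probability $1-o(1)$, every set of $N$ vertices of $G(kN,1/b)$ contains a copy of $K_k$.
\end{claim}

\begin{proof}
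We apply Lemma~\ref{lem:janson} to a fixed set of $N$ vertices. By Stirling's formula, $\mu=\binom Nkb^{-\binom k2}=(1+\eps/2)^k\ee^{o(k)}N$. Moreover,
\[
\frac{\bar\Delta}{\mu^2}=\sum_{j=2}^kg(j),\qquad\text{where }
g(j)=\binom kj\binom{N-k}{k-j}\binom Nk^{-1}b^{\binom j2}.
\]
We have $g(j)\le(k^2b^{(j-1)/2}/N)^j$. The logarithm of this bound is convex in $j$, so comparing the endpoints gives $g(j)\le bk^4/N^2$ for $2\le j\le0.9k$. For $j>0.9k$ we have $\mu g(j)\le(kNb^{-j})^{k-j}\le1$. Thus $\bar\Delta/\mu^2\le bk^5/N^2+k/\mu\le1/(k^2N)$ for large $k$. By the union bound, the claim fails with probability at most $2^{kN}\ee^{-k^2N/2}=o(1)$.
\end{proof}

Consider the following procedure on $kN$ vertices. It keeps a $K_k$-free set $W$ of waiting vertices, initially empty. It takes the vertices one at a time, asks about all pairs between the new vertex and $W$, and adds the vertex to $W$. If $W$ now contains copies of $K_k$, then all of them contain the new vertex, and the procedure moves one of them from $W$ to the output. If after such a step $|W|\ge N$, the procedure stops early.

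At most $kN^2$ pairs are asked about. If the property in Claim~\ref{claim:everyset} holds, then the procedure does not stop early and leaves fewer than $N$ vertices uncovered. So its yield is $(1-o(1))kN$. Lemma~\ref{lem:transfer} gives $c_q(k)\le(1+o(1))N/b$, which is less than $(1+\eps)\frac k\ee b^{k/2-1}$ for large $k$. \hfill$\Box$

\section{Counting almost complete cliques}\label{sec:seeds}

In this section and the next one we fix $\eps\in(0,1/10)$, let $k$ be large and let $n$ be large in terms of $k$. We put
\[
L=\lceil b^{k/2}\rceil,\qquad D=k^7L,\qquad h=2\lceil\log^2k\rceil,\qquad M=\binom{k-h}2 .
\]
Waiter follows a fixed strategy, Client plays randomly, and the game is played for exactly
\[
T=\left\lfloor(1-5\eps)\frac{kL}{\ee b}\,n\right\rfloor
\]
rounds. For integers $k-h\le s\le k$ and $0\le\ell\le k^7$ we set
\[
\lambda_s=L^{s-1}b^{-M},\qquad\beta_\ell=\left(\frac{\ee b(\ell+1)}k\right)^k\ee^{\eps k}.
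\]
Since $\beta_\ell\ge k^{-k}$, $L^{h/20}\ge k^{2k}$ and $\lambda_s\ge b^{(k-h-1)h/2}$, we have
\begin{equation}\label{eq:small}
\lambda_s\beta_\ell\ge2\qquad\text{and}\qquad\lambda_sL^{-h/20}\le k^{-k}\lambda_s\beta_\ell .
\end{equation}

Let us outline the argument. We look at a red clique at the moment when one of its components reaches $M$ edges, and call this component a seed. We first count overlapping pairs of seeds up to a factor $k^{O(k)}$, which shows that almost all seeds are well spread. Then we use this to count seeds up to a factor $\ee^{\eps k}$. Roughly speaking, if vertices choose their red neighbors from sets of size $(\ell+1)L$, then there are at most $\lambda_s\beta_\ell n$ useful seeds of size $s$. In Section~\ref{sec:avoiding} we show that a fast win would make $\ell$ small on average, and then too few seeds would survive their remaining edges.

\subsection{Frames and spoilt vertices}
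Some vertices will be declared \emph{spoilt} during the game, and they remain so. An edge is \emph{proper} if it is offered at a time when neither of its ends is spoilt. Let $\Gamma_t$ be the graph of proper edges, red or blue, offered in the first $t$ rounds, and let $\Gamma=\Gamma_T$. We order the proper edges by the round in which they are offered, breaking ties lexicographically. In particular, the $d$-th proper edge at a vertex can be recognized as soon as it is offered.

\begin{definition}
For $X\subseteq V$, let $R_0(X)$ be the empty graph on $X$. The graph $R_t(X)$ arises from $R_{t-1}(X)$ by adding every proper edge inside $X$ which is offered in round $t$ and has no end in a component of $R_{t-1}(X)$ with at least $M$ edges.

A \emph{frame} is a pair $F=(X,Y)$ of subsets of $V$, not both empty. Its vertex set is $X\cup Y$, and its \emph{order} is $|X\cup Y|$. We put $R_t(F)=R_t(X)\cup R_t(Y)$, and call $F$ \emph{connected at time $t$} if this graph is connected. The \emph{weight} $w_t(F)$ equals $b^{e(R_t(F))}$ if all edges of $R_t(F)$ are red, and $0$ otherwise.
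\end{definition}

Thus a component of $R_t(X)$ stops growing once it has $M$ edges. The weights are of Erd\H{o}s--Selfridge type~\cite{es}. Similar weights were used against an adaptive opponent by Conlon, Fox, Grinshpun and He~\cite{cfgh}.

Let $W_i(v,t)$ be the sum of $w_t(F)$ over all frames $F$ of order $i$ which contain $v$ and are connected at time $t$. The vertex $v$ becomes spoilt at the end of round $t$ if it is incident with more than $D-b$ colored edges, or if
\begin{equation}\label{eq:spoilt}
W_i(v,t)>3^iD^{i-1}
\end{equation}
for some $i\le2k$. This completes the recursive definition. Note that $\Delta(\Gamma)\le D$, and that $W_1(v,t)=3$ always holds.

\begin{lemma}\label{lem:frames}
With probability $1-o(1)$ both of the following hold.
\begin{enumerate}[(a)]
\item At most $n/k^2$ vertices become spoilt.
\item For every $2\le i\le2k$, the sum of $w_T(F)$ over all frames of order $i$ which are connected at time $T$ is at most $3^iD^{i-1}n$.
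\end{enumerate}
\end{lemma}

\begin{proof}
If $X'$ is a union of components of $R_t(X)$, then induction on $t'\le t$ gives $R_{t'}(X')=R_{t'}(X)[X']$. Hence, if $U$ is the vertex set of a component of $R_t(F)$, where $F=(X,Y)$, then this component equals $R_t(F')$ for the frame $F'=(X\cap U,Y\cap U)$.

Fix $2\le i\le2k$. Suppose that a frame $F$ of order $i$ becomes connected in round $t$, and that $w_t(F)>0$. Then $R_t(F)$ arises from $R_{t-1}(F)$ by adding only the red edge $xy$ of this round, and $xy$ is proper. The two components of $R_{t-1}(F)$ give frames $F_x$ and $F_y$, containing $x$ and $y$ respectively, which are connected at time $t-1$. They determine $F$, and $w_t(F)=b\,w_{t-1}(F_x)w_{t-1}(F_y)$. Neither $x$ nor $y$ was spoilt before round $t$, so the total weight of all such $F$ is at most
\[
b\sum_{j=1}^{i-1}W_j(x,t-1)W_{i-j}(y,t-1)\le bi\,3^iD^{i-2}.
\]
Call the weight of a frame at the time it becomes connected its \emph{initial weight}. As $bT/D\le n/k^6$, the initial weights of all frames of order $i$ always sum to at most $i\,3^iD^{i-1}n/k^6$.

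By Lemma~\ref{lem:bets}, each $w_t(F)$ is a supermartingale. So the sum in (b) has expectation at most $i\,3^iD^{i-1}n/k^6$, and (b) fails with probability at most $4/k^4$.

For (a), let $Z_i(v,t)$ be the total initial weight of the frames counted in $W_i(v,t)$. Then $W_i(v,t)-Z_i(v,t)$ is a supermartingale starting at $0$, and $Z_i(v,t)$ is nondecreasing in $t$. We stop when~\eqref{eq:spoilt} first holds for these $v$ and $i$. By optional stopping, this happens with probability at most $\mathbb E Z_i(v,T)/(3^iD^{i-1})$. The sum of these bounds over $v$ is at most $i^2n/k^6$. At most $2bT/(D-b)\le3n/k^6$ vertices are spoilt because of their degree. Thus the expected number of spoilt vertices is at most $9n/k^3$, and Markov's inequality gives (a).
\end{proof}

\subsection{Seeds}

\begin{definition}
A \emph{seed} is a set $S$ of at most $k$ vertices such that the graph $R(S):=R_T(S)$ is connected, has at least $M$ edges, and has only red edges. We write $t(S)$ for the round in which the last edge of $R(S)$ is offered.
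\end{definition}

A seed has between $k-h$ and $k$ vertices. Since components with at least $M$ edges do not grow, we have $R(S)=\Gamma_{t(S)}[S]$, and $S$ is known to be a seed at the end of round $t(S)$. Edges inside $S$ which are offered later may well be blue. As $\binom k2-M<hk$, fewer than $hk$ pairs in $S$ are missing from $R(S)$.

\begin{lemma}\label{lem:cliqueseed}
Suppose that after round $T$ the set $A$ spans a red $K_k$ and has no spoilt vertex. Then $A$ contains a seed $S=S(A)$ such that
\begin{enumerate}[(a)]
\item all edges between $S$ and $A\setminus S$ are offered after round $t(S)$;
\item at least $\binom k2-M-h^2$ edges inside $A$ meet $S$ and are offered after round $t(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges inside $A$ are proper and are offered in distinct rounds. Let $t$ be the first round after which $\Gamma_t[A]$ has a component with at least $M$ edges, and let $S$ be its vertex set. Then $S$ is a seed, $t(S)=t$, and (a) holds.

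If the edge added in round $t$ does not merge two components, then $e(R(S))=M$. Otherwise let $j\le k/2$ be the order of the smaller of the two. At least $j(k-j)-1$ pairs are missing from $\Gamma_t[A]$, so $j(k-j)\le hk$ and hence $j\le h$. In both cases $e(R(S))\le M+\binom h2$. At most $\binom h2$ edges lie inside $A\setminus S$, and (b) follows.
\end{proof}

We order the seeds by $t(S)$, breaking ties by a fixed order on the subsets of $V$. A seed $S$ of size $s$ is \emph{crowded} if, among the seeds of size $s$ up to and including $S$, at least $\lambda_sL^{-0.9h}$ share $h$ or more vertices with $S$. This too is known at the end of round $t(S)$. By considering the last uncrowded seed of size $s$ which contains a given set, we see that
\begin{equation}\label{eq:spread}
\text{any $h$ vertices lie together in at most $\lambda_sL^{-0.9h}$ uncrowded seeds of size $s$.}
\end{equation}

\begin{lemma}\label{lem:crowded}
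If property (b) of Lemma~\ref{lem:frames} holds, then for every $s$ there are at most $\lambda_sL^{-h/20}n$ crowded seeds of size $s$.
\end{lemma}

\begin{proof}
Let $S,S'$ be seeds of size $s$, possibly equal, with $|S\cap S'|=j\ge h$. The frame $(S,S')$ has order $2s-j$ and is connected at time $T$. Its weight is at least $b^{2M-\min\{M,\binom j2\}}$. So the number of such pairs is at most
\[
3^{2k}D^{2s-j-1}b^{-2M+\min\{M,\binom j2\}}n\le k^{15k}\lambda_s^2n\cdot L^{-(j-1)}b^{\min\{M,\binom j2\}}.
\]
For $h\le j\le k-h$ the factor after the dot is at most $b^{-(j-1)(k-j)/2}\le b^{-(h-1)(k-h)/2}$. For $j>k-h$ it is smaller than for $j=k-h$. We have $b^{(h-1)(k-h)/2}=L^{(1-o(1))h}$ and $k^{15k+1}=L^{o(h)}$, so summing over $j$ gives at most $\lambda_s^2L^{-0.95h}n$ pairs. Every crowded seed is the first member of at least $\lambda_sL^{-0.9h}$ of them.
\end{proof}

Let $v$ be a vertex and let $B$ be a graph on $V$. A seed $S$ is \emph{$(v,B)$-bad} if the edges of $B[S]$ which meet $N_\Gamma(v)$ together cover at least $h$ vertices. The next lemma is deterministic, so $B$ may depend on the whole game.

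\begin{lemma}\label{lem:sparse}
If $\Delta(B)\le L^{2/3}$, then for all $v$ and $s$ at most $\lambda_sL^{-h/20}$ uncrowded seeds of size $s$ are $(v,B)$-bad.
\end{lemma}

\begin{proof}
For a bad seed $S$, consider the graph formed by the edges of $B[S]$ which meet $N_\Gamma(v)$. Each of its components has at least two vertices and meets $N_\Gamma(v)$. List its vertices component by component, using a breadth-first search from a vertex of $N_\Gamma(v)$, and keep the first $h$ vertices. As $h$ is even, at most $h/2$ of them start a component. Every other one is adjacent in $B$ to an earlier one. The number of such sequences is at most
\[
2^hD^{h/2}(hL^{2/3})^{h/2}=L^{(5/6+o(1))h}.
\]
The lemma follows from~\eqref{eq:spread}, because $0.9-5/6>1/20$.
\end{proof}

\subsection{Seeds with neighborhoods in small sets}

\begin{definition}
Let $k-h\le s\le k$ and $1\le\ell\le k^7$. A family $\cG$ of uncrowded seeds of size $s$ is an \emph{$(s,\ell)$-family} if the following holds.
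\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every vertex lies in at most $\lambda_s\beta_\ell$ members of $\cG$.
\item\label{F2} There are sets $P_{v,j}\subseteq V$ of size at most $(\ell+1)L$, for $v\in V$ and $j\in[k^7]$, such that every $S\in\cG$ has at least $\eps k$ vertices $v$ for which $N_{R(S)}(v)$ is contained in one of the sets $P_{v,j}$.
\end{enumerate}
\end{definition}

Both $\cG$ and the sets $P_{v,j}$ may be chosen after the game has ended. The main result of this section bounds all such families simultaneously.

\begin{theorem}\label{thm:family}
With probability $1-o(1)$, for all $s$ and $\ell$, every $(s,\ell)$-family has at most $\lambda_s\beta_\ell n/k^{11}$ members.
\end{theorem}

\begin{proof}
We define a collection of betting rules, independently of the course of the game, and observe that few of them succeed. Then we show that a large family would contain very many tuples of almost edge-disjoint seeds, and that these would give too many successful rules. Counting such tuples is in the spirit of the deletion method of R\"odl and Ruci\'nski~\cite{rr}.

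\smallskip
\noindent\textbf{Step 1: certificates.}
Let $1\le\ell\le k^7$, $k-2h^2\le s_1\le k$ and $0\le s_2\le h^2$. Put
\[
p=(\ell+1)L,\qquad r=kp,\qquad a=\lceil n/D^7\rceil,\qquad M'=M-k-h^4 .
\]
A \emph{certificate} of type $(\ell,s_1,s_2)$ is a pair $(J,J')$. Here $J\subseteq V\times[r]$ has $s_1ar$ elements, whose first coordinates take at most $ap$ values, and $J'\subseteq J\times[D]$ has $s_2ar$ elements. The number of certificates of this type is at most
\begin{align*}
\binom n{ap}\binom{apr}{s_1ar}\binom{s_1arD}{s_2ar}
&\le\left[(\ee D^7)^{1/k}\left(\frac{\ee p}{s_1}\right)^{s_1}(\ee kD)^{s_2}\right]^{ar}\\
&=\left[\ee^{o(k)}\left(\frac{\ee(\ell+1)}k\right)^kL^{s_1+s_2}\right]^{ar}.
\end{align*}

A certificate defines a betting rule as follows. For $i\in[r]$, call $y$ an \emph{$i$-vertex} if $(y,i)\in J$. If $((y,i),d)\in J'$, then the other end of the $d$-th proper edge at $y$ is an \emph{$i$-satellite} from the round in which this edge is offered onwards, that round included. A proper edge offered in round $t$ is \emph{$i$-eligible} if one of its ends is an $i$-vertex and the other is an $i$-vertex or an $i$-satellite. Such an edge receives the label $i$, unless at least $M'$ edges which received the label $i$ in earlier rounds are within distance $2$ of it in $\Gamma_{t-1}$. The rule bets on every edge which receives at least one label.

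Call the certificate \emph{successful} if its rule wins $ar(M'-h^2)$ bets. There are at most $k^9$ types. By Lemma~\ref{lem:bets} and Markov's inequality, with probability at least $1-k^92^{-ar}=1-o(1)$ the number of successful certificates of each type is at most
\begin{equation}\label{eq:fewcert}
\left[\ee^{o(k)}\left(\frac{\ee b(\ell+1)}k\right)^kL^{s_1+s_2}b^{-M}\right]^{ar}
=\left[\ee^{-\eps k+o(k)}\beta_\ell L^{s_1+s_2}b^{-M}\right]^{ar}.
\end{equation}
Fix a course of the game for which this holds. The rest of the proof is deterministic. Write $\Lambda=\lambda_s\beta_\ell$, and suppose that $\cG$ is an $(s,\ell)$-family with $|\cG|>\Lambda n/k^{11}$.

\smallskip
\noindent\textbf{Step 2: anchors.}
Call a pair of vertices \emph{heavy} if it lies in at least $\Lambda L^{-1/2}$ members of $\cG$. By~\ref{F1}, the graph $B_0$ of heavy pairs has maximum degree at most $kL^{1/2}\le L^{2/3}$. Discard the members of $\cG$ which are $(v,B_0)$-bad for some $v$. By Lemma~\ref{lem:sparse} and~\eqref{eq:small}, we discard at most $k^{-k}\Lambda n\le|\cG|/2$ members.

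Let $S$ be a remaining member. All but at most $2k/h$ of its vertices have at most $h^2$ non-neighbors in $R(S)$. Let $v_0$ be a vertex with this property. Since $S$ is not $(v_0,B_0)$-bad, at most $h^2+h$ vertices of $S$ lie in a heavy pair inside $S$. As $2k/h+h^2+h<\eps k$, by~\ref{F2} we can choose a vertex $v\in S$, the \emph{anchor} of $S$, such that
\begin{enumerate}[(i)]
\item $N_{R(S)}(v)\subseteq P_{v,j}$ for some $j$;
\item $v$ has at most $h^2$ non-neighbors in $R(S)$;
\item $v$ lies in no heavy pair inside $S$.
\end{enumerate}
Let $S^1$, $S^2$ and $S^3$ be the sets of vertices whose distance from $v$ in $R(S)$ is $1$, $2$ and at least $3$, respectively. Their sizes satisfy $s_1+s_2+s_3=s-1$ and $s_2+s_3\le h^2$, so $s_1\ge k-2h^2$.

There are at most $k^8$ possibilities for $(j,s_1,s_2,s_3)$, so one of them is shared by at least $2\Lambda n/k^{20}$ remaining members. Fix it, and let $\cG_v$ consist of those among these members whose anchor is $v$. We have $|\cG_v|\le\Lambda$ by~\ref{F1}. Hence at least $n/k^{20}$ vertices $v$ satisfy $|\cG_v|\ge\Lambda/k^{20}$. A ball of radius $6$ in $\Gamma$ has at most $2D^6$ vertices, so we can greedily pick a set $U$ of $a$ such vertices with pairwise distances at least $7$ in $\Gamma$.

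\smallskip
\noindent\textbf{Step 3: samples.}
For each $v\in U$ we choose $S_{v,1},\dots,S_{v,r}\in\cG_v$ successively. When $S_{v,i}$ is to be chosen, let $B_{v,i}$ be the union of the complete graphs on the sets $S_{v,i'}\setminus\{v\}$ with $i'<i$. Call a vertex \emph{full} if it lies in at least $L^{0.6}$ of these sets. We require that $S_{v,i}$ has no full vertex and is not $(v,B_{v,i})$-bad.

There are at most $rkL^{-0.6}\le2k^9L^{0.4}$ full vertices. By (iii), each of them lies in fewer than $\Lambda L^{-1/2}$ members of $\cG_v$. So the first requirement excludes at most $2k^9L^{-0.1}\Lambda$ members. It also keeps $\Delta(B_{v,i})\le k(L^{0.6}+1)\le L^{2/3}$. By Lemma~\ref{lem:sparse} and~\eqref{eq:small}, the second requirement therefore excludes at most $k^{-k}\Lambda$ members. Calling the resulting array $(S_{v,i})_{v\in U,\,i\in[r]}$ a \emph{sample}, we obtain at least $(\Lambda/(2k^{20}))^{ar}$ samples.

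To each sample we assign a certificate of type $(\ell,s_1,s_2)$. Let $J$ consist of the pairs $(y,i)$ with $y\in S^1_{v,i}$ for some $v\in U$. By (i), at most $ap$ vertices occur in $J$. For every $x\in S^2_{v,i}$, let $yx$ be the earliest edge of $R(S_{v,i})$ between $S^1_{v,i}$ and $x$. If it is the $d$-th proper edge at $y$, we put $((y,i),d)$ into $J'$. The sets $N_\Gamma(v)$ with $v\in U$ are disjoint, so $J$ and $J'$ have the required sizes.

\smallskip
\noindent\textbf{Step 4: these certificates are successful.}
Fix a sample and consider the rule of its certificate. Every $i$-vertex lies in some $S^1_{v,i}$ and every $i$-satellite lies in some $S^2_{v,i}$. These two sets are within distance $2$ of $v$ in $\Gamma$. By the choice of $U$, every $i$-eligible edge lies inside one set $S^1_{v,i}\cup S^2_{v,i}$ and meets $S^1_{v,i}$. Moreover, eligible edges belonging to different vertices of $U$ are at distance at least $3$. So we may treat each $v\in U$ separately.

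Let $S=S_{v,i}$, and let $E$ be the set of edges of $R(S)$ which meet $S^1$ and avoid $v$. Every other edge of $R(S)$ contains $v$ or lies inside $S^2\cup S^3$, so $|E|\ge M'$. By the choice of $J'$, the $i$-eligible edges inside $S$ which are offered up to round $t(S)$ are exactly the edges of $E$, and these are red. At least $M'$ of them receive the label $i$, since the label is refused only after it has been given $M'$ times. After round $t(S)$ any two vertices of $S^1$ have the common neighbor $v$. Hence every later $i$-eligible edge inside $S$ is within distance $2$ of all these labeled edges, and it does not receive the label $i$.

Thus the rule bets only on red edges. An edge inside $S$ which has both the label $i$ and a smaller label is an edge of $B_{v,i}[S]$ meeting $N_\Gamma(v)$. There are fewer than $h^2$ such edges, because $S$ is not $(v,B_{v,i})$-bad. So the rule bets on at least $ar(M'-h^2)$ distinct edges, and the certificate is successful.

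\smallskip
\noindent\textbf{Step 5: counting.}
Recall that the course of the game and the set $U$ are fixed. The certificate of a sample determines $S^1_{v,i}$, which is the set of $i$-vertices in $N_\Gamma(v)$, and then $J'$ determines $S^2_{v,i}$. Since $R(S_{v,i})$ is connected, the vertices of $S^3_{v,i}$ can be added one at a time, each adjacent in $\Gamma$ to a known vertex. Hence at most $(kD)^{s_3ar}$ samples have the same certificate. The number of successful certificates of type $(\ell,s_1,s_2)$ is therefore at least
\[
\left[\frac{\Lambda}{2k^{20}(kD)^{s_3}}\right]^{ar}=\left[\ee^{o(k)}\beta_\ell L^{s-1-s_3}b^{-M}\right]^{ar}.
\]
Since $s-1-s_3=s_1+s_2$, this contradicts~\eqref{eq:fewcert} for large $k$.
\end{proof}

\section{Avoiding clique factors}\label{sec:avoiding}

We keep the setting of Section~\ref{sec:seeds}. Call a course of the game \emph{typical} if the conclusions of Lemma~\ref{lem:frames} and Theorem~\ref{thm:family} hold. This happens with probability $1-o(1)$.

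\subsection{Sorting the seeds}
The following process runs alongside the game and does not affect it. It keeps lists $\cL_{s,\ell}$ for $k-h\le s\le k$ and $0\le\ell\le k^7$, and a set of \emph{used} vertices. All of these are initially empty. We call $\ell$ the \emph{level} of the members of $\cL_{s,\ell}$. At any moment, $d(v)$ denotes the number of unused vertices joined to $v$ by a red proper edge. For $\ell\ge1$, a vertex is \emph{saturated} in $\cL_{s,\ell}$ if it lies in $\lfloor\lambda_s\beta_\ell\rfloor$ members of this list.

At the end of round $t$ we go through the seeds $S$ with $t(S)=t$ in their order, and treat each of them as follows, where $s=|S|$.
\begin{enumerate}[(1)]
\item If $S$ has a used vertex, we skip it.
\item Otherwise, if $S$ is crowded, we append it to $\cL_{s,0}$.
\item Otherwise, let $\ell$ be the least positive integer such that at least $\eps k$ vertices $v\in S$ satisfy $d(v)\le\ell L$. As $\Delta(\Gamma)\le D$, we have $\ell\le k^7$. We append $S$ to $\cL_{s,\ell}$, unless it has a vertex which is saturated in this list.
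\end{enumerate}
Immediately after being appended, a seed may be \emph{selected}, and then its vertices become used. The next lemma holds however the selections are made, even with knowledge of later rounds.

\begin{lemma}\label{lem:sorting}
In a typical course of the game, every run of the sorting process has the following properties.
\begin{enumerate}[(a)]
\item We have $|\cL_{s,\ell}|\le\lambda_s\beta_\ell n/k^{11}$ for all $s$ and $\ell$.
\item At most $n/k^2$ vertices become saturated in some list.
\item If $m\ge(1-\eps)n/k$ seeds are selected, with levels $\ell_1,\dots,\ell_m$, then
\begin{equation}\label{eq:product}
\beta_{\ell_1}\cdots\beta_{\ell_m}\le\ee^{-\eps km}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell=0$, part (a) follows from Lemma~\ref{lem:crowded} and~\eqref{eq:small}. For $\ell\ge1$ it suffices to check that $\cL_{s,\ell}$ is an $(s,\ell)$-family. Its members are uncrowded, and~\ref{F1} holds by construction.

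To verify~\ref{F2}, list the red neighbors of $v$ in $\Gamma$ in order of appearance. Cut this list into at most $k^7$ consecutive blocks of length $L$, the last one possibly shorter. Consider the moments at which $d(v)\le\ell L$ and the newest of these neighbors belongs to the $j$-th block. If there is no such moment, let $P_{v,j}=\emptyset$. Otherwise let $P_{v,j}$ consist of the $j$-th block and of the vertices counted by $d(v)$ at the first such moment. Then $|P_{v,j}|\le(\ell+1)L$. Used vertices stay used, so $P_{v,j}$ contains the vertices counted by $d(v)$ at every such moment. When a seed $S$ is appended, it has no used vertex, so for each $v\in S$ all of $N_{R(S)}(v)$ is counted by $d(v)$. This gives~\ref{F2}.

By (a) and~\eqref{eq:small}, at most $2n/k^{10}$ vertices are saturated in any one list. There are $(h+1)k^7$ lists of positive level, and (b) follows.

For (c), add up the values $d(v)$ over the vertices of all selected seeds, each value taken just before the seed is selected. A red edge is counted twice only if it lies inside a selected seed, since otherwise one end is already used when the other is selected. There are $T$ red edges, so the sum is at most $T+mk^2$. On the other hand, a seed of level $\ell\ge2$ has at least $k-h-\eps k\ge(1-2\eps)k$ vertices with $d(v)>(\ell-1)L$. Hence
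\[
(1-2\eps)kL\sum_{i=1}^m(\ell_i-1)\le T+mk^2 .
\]
Using $m\ge(1-\eps)n/k$ and the definition of $T$, we get for large $k$ that
\[
\frac1m\sum_{i=1}^m(\ell_i+1)\le3+\frac{1-5\eps}{1-3\eps}\cdot\frac k{\ee b}\le(1-2\eps)\frac k{\ee b}.
\]
By the inequality of arithmetic and geometric means, the product in~\eqref{eq:product} is at most $((1-2\eps)\ee^\eps)^{km}\le\ee^{-\eps km}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:client}}
We show that the probability of a red $K_k$-factor after $T$ rounds is $o(1)$. Then no strategy of Waiter wins within $T$ rounds against all replies of Client. This gives $\tau_q(n,k)\ge T+1\ge(1-5\eps)\frac k\ee b^{k/2-1}n$, which suffices as $\eps$ is arbitrary.

Put $m=\lceil(1-\eps)n/k\rceil$ and $u=\binom k2-M$. An \emph{entry} is a tuple $(s,\ell,j,\pi)$, where $\cL_{s,\ell}$ is one of the lists, $1\le j\le\lambda_s\beta_\ell n$ and $\pi\in([s]\times[D])^{k-s}$. A \emph{code} is a set of $m$ entries, with distinct triples $(s,\ell,j)$, whose levels satisfy~\eqref{eq:product}. The number of entries with given $s$ and $\ell$ is at most
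\[
\lambda_s\beta_\ell n(kD)^{k-s}\le k^{8h}L^{k-1}b^{-M}\beta_\ell n=\ee^{o(k)}b^u\beta_\ell n .
\]
There are at most $k^8$ lists, and $m!\ge(m/\ee)^m\ge(n/(2\ee k))^m$. Hence the number of codes is at most
\begin{equation}\label{eq:codes}
\frac{k^{8m}}{m!}\left(\ee^{o(k)}b^un\right)^m\ee^{-\eps km}\le\left(\ee^{-\eps k+o(k)}b^u\right)^m .
\end{equation}

Each code defines a betting rule. The rule runs the sorting process, and selects the $j$-th member $S$ of $\cL_{s,\ell}$ exactly if the code has an entry $(s,\ell,j,\pi)$. In that case each coordinate $(i,d)$ of $\pi$ \emph{names} the other end of the $d$-th proper edge at the $i$-th smallest vertex of $S$, as soon as this edge is offered. In the rounds after $t(S)$, the rule bets on every offered edge which has one end in $S$ and whose other end is in $S$ or is named by $\pi$. By Lemma~\ref{lem:bets} and~\eqref{eq:codes}, the probability that the rule of some code wins $m(u-h^2)$ bets is at most
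\[
\left(\ee^{-\eps k+o(k)}b^{h^2}\right)^m=o(1).
\]

It remains to find such a code whenever the game is typical and there is a red $K_k$-factor. For every clique $A$ of the factor without spoilt vertices, take the seed $S(A)$ from Lemma~\ref{lem:cliqueseed}. Run the sorting process, selecting these seeds whenever they are appended, until $m$ have been selected, and selecting nothing else. The seeds $S(A)$ are disjoint, so none of them is skipped in (1). By Lemma~\ref{lem:frames}(a) and Lemma~\ref{lem:sorting}(b), at least $n/k-2n/k^2\ge m$ cliques of the factor have no vertex which ever becomes spoilt or saturated. Their seeds are appended, so exactly $m$ seeds are selected.

For each selected seed $S=S(A)$ we form an entry from its list and its position in that list. We let $\pi$ describe, for every $x\in A\setminus S$, the earliest edge between $S$ and $x$. By Lemma~\ref{lem:sorting}(a) and (c), these entries form a code. Its rule reproduces our run of the sorting process. By Lemma~\ref{lem:cliqueseed}(a) and the choice of $\pi$, its bets for $S(A)$ are exactly the edges inside $A$ which meet $S(A)$ and are offered after round $t(S(A))$. All of these are red, and by Lemma~\ref{lem:cliqueseed}(b) there are at least $u-h^2$ of them. The cliques are disjoint, so the rule wins $m(u-h^2)$ bets. \hfill$\Box$

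\section{Concluding remarks}\label{sec:concluding}

Theorems~\ref{thm:waiter} and~\ref{thm:client} say that $c_q(k)=(1+o(1))\frac k\ee(q+1)^{k/2-1}$ for every fixed bias $q$. Our argument is asymptotic in $k$ and gives no exact values. We have $c_1(3)=7/6$ by~\cite{fast,triangle}, and it would be interesting to find $c_1(4)$.

\subsection{Packing cliques with few queries}
Lemma~\ref{lem:transfer} can also be read as a lower bound on $Q$. Together with Theorem~\ref{thm:client} it shows that, for any $m$, a procedure which covers $z$ vertices of $G(m,1/2)$ in expectation by disjoint copies of $K_k$ must be allowed at least $(1-o(1))\frac k\ee2^{k/2}z$ queries. So the greedy procedure of Section~\ref{sec:forcing} is asymptotically optimal among all adaptive ones.

\subsection{Small boards}
Lemma~\ref{lem:parallel} needs a number of vertices which is doubly exponential in $k$. We expect that much smaller boards behave in the same way.

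\begin{conjecture}
If $n=n(k)$ is divisible by $k$ and $n/(k2^{k/2})\to\infty$ as $k\to\infty$, then $\tau_1(n,k)=(1+o(1))\frac{k2^{k/2}}{2\ee}n$.
\end{conjecture}

\end{document}
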